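# Critical Intensities of Planetary Forcing in Low-Order Solar Dynamos: An Analytical Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Lorenz, Rikitake and Duffing–Van der Pol dynamos suggest that a sum of planetary harmonics produces intermittency, and that its intensity governs a transition in the response. We prove that sharp transitions exist, for any number of planets, and locate them exactly in the limit of slow forcing. The constantly forced Lorenz system is globally stable if and only if its equilibrium is unique. This gives the exact intensity at which slow forcing begins to erase the initial state. The Duffing–Van der Pol oscillator has one threshold for quenching and another for escape to infinity. The second lies within 1% of the value near which a transition was seen numerically. The Rikitake system has laminar phases at arbitrarily small intensity. At finite frequencies, we prove that strong forcing locks every Lorenz solution to one quasi-periodic response, and that no forcing in the range simulated so far can do so.

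**If the planets set the pace of solar activity, the dynamo must forget its own past and follow their signal, at least for part of the time. Simulations show changes of behavior as that signal grows, but cannot tell a true threshold from a crossover or from a breakdown of the model. Here we address the question analytically for three standard dynamo models. We measure the fraction of time during which all possible histories of the dynamo agree, and find the intensity at which it becomes positive.**

## I. INTRODUCTION

The idea that planetary motion organizes the solar cycle is still under active study. Recent models invoke tidally excited waves [2] or weak timing signals acting on a nonlinear oscillator [3]. A simpler approach, used by Hansson for one planet [4], adds a harmonic term to a low-order dynamo.

Muñoz, Wagemakers and Sanjuán [1] extended this approach to four planets and three models. They observed intermittency, and found that an intensity parameter $\chi$ acts as an order parameter for the correlation between forcing and response. They reported a smooth change in the Lorenz system, transitions near $\chi=\pi/48$ and $\pi/4$ in the Rikitake system, and a critical point a little below $3\pi/8$ in the Duffing–Van der Pol oscillator. These findings are numerical.

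Forced Lorenz equations have also been studied for other purposes. Mittal, Dwivedi and Pandey [5] described bifurcations under constant forcing, and Franz and Zhang [6] surveyed periodic forcing numerically. Choe et al. [7] obtained criteria for chaos suppression by rapid parametric driving. Hramov and Koronovskii [8] attributed synchronization under a large drive to the displacement of orbits into strongly dissipative regions. Rigorous transitions are known for noise acting on the $z$ equation [9,10]. Describing the response to astronomical forcing through its attracting trajectories is familiar from paleoclimate modeling [11]. We know of no earlier proof of a sharp transition for the models of Ref. [1].

Our aim is to supply such proofs, together with the critical values. No simulations are used, and the decimal values are evaluations of explicit formulas.

Section II introduces the models and the order parameter. Section III treats constant forcing, and Section IV derives the critical intensities for slow forcing. Section V turns to the Lorenz system at finite frequencies. Section VI compares the results with Ref. [1] and lists what remains open.

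## II. THE MODELS AND THE ORDER PARAMETER

With $w=r-z$ and $Z=(x,y,w)$, the forced Lorenz system is
$$\dot x=\sigma(y-x)+p(t),\qquad \dot y=xw-y,\qquad \dot w=b(r-w)-xy. \tag{1}$$
We allow any $\sigma,b>0$ and $r>1$. The classical values are $\sigma=10$, $b=8/3$, $r=28$. The Rikitake system, with $\mu>0$ and $a\ge0$, is
$$\dot x=-\mu x+yz+p(t),\qquad \dot y=-\mu y+x(z-a),\qquad \dot z=1-xy. \tag{2}$$
The Duffing–Van der Pol oscillator is
$$\ddot x=\mu(1-\xi x^2)\dot x-\alpha x+\beta x^3+p(t). \tag{3}$$
Its parameters are positive, and the solar fit used in Ref. [1] is $\mu=0.1645$, $\xi=0.0441$, $\alpha=0.1241$, $\beta=0.0005$.

The forcing by $N\geq1$ planets is
$$p(t)=Pf(\theta_0+\epsilon\omega t),\qquad f(\theta)=\sum_{i=1}^Nc_i\cos\theta_i,\qquad c_i>0,\quad\sum_i c_i=1, \tag{4}$$
with rationally independent $\omega_i$. Thus $P=\sup|p|$, and $\epsilon\to0$ is the slow limit. In the equal-amplitude configuration of Ref. [1], $P$ is $\chi$ times the scale given in Table I. The correlation $\rho$ of that work is the normalized inner product of the sampled increments of $|p|$ and of $|x^{(n)}|$, where $x^{(n)}$ is a first or second numerical derivative.

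To measure memory, let $D(t)$ be the diameter of the set of states that the system can occupy at time $t$ after an infinitely long history. For Eq. (1) we admit all solutions that are bounded in the past. For Eq. (3) we admit those that have always stayed in the potential well, as defined in Section III. The order parameter is
$$\Theta=\lim_{\delta\to0}\ \liminf_{\epsilon\to0}\ \liminf_{T\to\infty}\frac1T\,\big|\{t\in[0,T]:D(t)<\delta\}\big|. \tag{5}$$
It is the fraction of time during which the forcing alone determines the state.

| | Lorenz | Rikitake | Duffing–VdP |
|---|---|---|---|
| Scale $P/\chi$ [1] | 33.53 | 2.698 | 0.6326 |
| Onset of stable laminar states | 12.60 (0.376) | 0 | 0.5370 (0.849) |
| Onset of $\Theta>0$ | 212.8 (6.35) | not defined | 0.5370 (0.849) |
| Escape to infinity | never | some solutions, at every $P$ | 0.7525 (1.190) |

TABLE I. **Critical amplitudes $P$ for slow forcing.** The parameters are those of Ref. [1], and the corresponding $\chi$ is in parentheses.

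We pass from constant to slow forcing with a standard tracking argument. The *frozen flow* is the flow on pairs $(Z,p)$ with $\dot p=0$.

**Lemma 1.** *Let $J$ be a compact interval, and let $\mathcal A\subset\mathbb R^n\times J$ be compact and asymptotically stable under the frozen flow. Let $B$ be a compact subset of its basin, and $\delta>0$. There are $T,\eta>0$ with the following property. A solution starting in $B$ is within $\delta$ of $\mathcal A$ from time $T$ on, as long as $p\in J$ and $|\dot p|\le\eta$.*

*Proof.* Decrease $\delta$ and enlarge $B$ so that $B$ contains the $\delta$-neighborhood of $\mathcal A$. Choose $T$ so that frozen orbits from $B$ are within $\delta/2$ of $\mathcal A$ at all times $\ge T$. Choose $\eta$ so that true and frozen orbits from $B$ stay $\delta/2$-close for a time $2T$. The claim then holds on $[T,2T]$. The solution is in $B$ at time $T$, so the argument can be repeated. ∎

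By stability, a solution that starts close enough to $\mathcal A$ is also within $\delta$ during $[0,T]$.

We also need a bound for Eq. (1). The quantity $S=y^2+w^2$ satisfies
$$\tfrac12\dot S=-y^2-bw^2+brw\le-y^2-\tfrac b2w^2+\tfrac b2r^2. \tag{6}$$
Let $u$ be the bounded solution of $\dot u=-\sigma u+p$. Then $e=x-u$ obeys $\dot e=\sigma(y-e)$. Every solution that is bounded in the past therefore satisfies, at all times,
$$S\le R^2,\qquad|x-u|\le R,\qquad R^2=br^2/\min(2,b). \tag{7}$$
Such solutions exist: start from $(u(t_0),0,0)$ and take a limit along a sequence $t_0\to-\infty$.

## III. THE DYNAMOS UNDER CONSTANT FORCING

Throughout this section $p$ is constant. We write characteristic polynomials as $\lambda^3+k_1\lambda^2+k_2\lambda+k_3$.

The equilibria of the Lorenz system are given by
$$w=\frac{rb}{b+x^2},\qquad y=xw,\qquad p=\Pi(x):=\sigma x(1-w).$$
At these points
$$k_1=\sigma+b+1,\qquad k_2=\sigma(1+b-w)+\frac{rb}{w},\qquad k_3=\sigma b\Big(\frac rw+r-2w\Big),$$
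and $\Pi'(x)=k_3/(b+x^2)$. Hence $\Pi$ decreases on $|x|<x_F$ and increases outside, with $\Pi(\pm x_F)=\mp p_F$, where
$$w_F=\frac{r+\sqrt{r^2+8r}}4,\qquad x_F=\sqrt{b\,(r/w_F-1)},\qquad p_F=\sigma x_F(w_F-1). \tag{8}$$
For the classical values, $w_F=7+3\sqrt7$ and $p_F\approx212.8$.

For $|p|<p_F$ there are three equilibria. The middle one has $k_3<0$, so it has a positive eigenvalue. It is hyperbolic, because a pair $\pm i\nu$ would force $k_3=k_1\nu^2\ge0$.

For the classical values,
$$k_1k_2-k_3=\frac{2464-2210w-750w^2}{9w}.$$
By the Routh–Hurwitz criterion, the branch $x>x_F$ is linearly stable exactly when $w<0.86248\ldots$, that is, when $p>p_H\approx12.60$. The branch $x<-x_F$ is its mirror image.

The energy method [12] usually gives only a sufficient condition for global stability. Here it is exact.

**Theorem 2.** *For all $\sigma,b>0$ and $r>1$, Eq. (1) with constant $p$ has a globally attracting equilibrium if and only if $|p|>p_F$. The convergence is then exponential.*

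*Proof.* For $|p|\le p_F$ there are at least two equilibria, so neither attracts everything.

Let $Z$ and $Z_*$ be any two solutions with the same forcing, and put $d=Z-Z_*$. Then
$$\dot d_1=\sigma(d_2-d_1),\qquad\dot d_2=-d_2+xd_3+w_*d_1,\qquad\dot d_3=-bd_3-xd_2-y_*d_1.$$
For $V=(\gamma/\sigma)d_1^2+d_2^2+d_3^2$, the terms containing $x$ cancel:
$$\tfrac12\dot V=-\gamma d_1^2-d_2^2-bd_3^2+(\gamma+w_*)d_1d_2-y_*d_1d_3. \tag{9}$$

Now let $|p|>p_F$, and let $Z_*$ be the unique equilibrium. The equation $\Pi(x)=p$ is a cubic, which factors as
$$x^3-\frac p\sigma x^2+b(1-r)x-\frac{pb}\sigma=(x-x_*)\big[x^2+y_*x+b(1-w_*)\big].$$
The root $x_*$ is simple and is the only real root. The quadratic factor therefore has negative discriminant, so
$$\Delta:=1-w_*-\frac{y_*^2}{4b}>0.$$
In particular $\gamma=2-w_*$ is positive. With this choice, Eq. (9) becomes
$$\tfrac12\dot V=-(d_2-d_1)^2-b\Big(d_3+\frac{y_*d_1}{2b}\Big)^2-\Delta\,d_1^2,$$
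which is negative definite. ∎

The estimate is uniform for $p$ in a compact subset of $|p|>p_F$.

The Rikitake system behaves differently. Its unforced equilibria are marginal at the linear level [13], and some unforced orbits go to infinity [14].

**Proposition 3.** *For each constant $p$, Eq. (2) has one equilibrium with $x>0$ and one with $x<0$. An equilibrium is linearly asymptotically stable if and only if $px>0$. For every bounded continuous forcing, there is a solution with $z\to\infty$.*

*Proof.* Equilibria satisfy $y=1/x$, $z=a+\mu/x^2$ and $p=\mu x-a/x-\mu/x^3$. The last expression maps each half-line increasingly onto $\mathbb R$. We have
$$k_1=2\mu,\qquad k_2=x^2+x^{-2}+\mu p/x,\qquad k_3=\mu x^2+a+3\mu x^{-2}>0.$$
Eliminating $a$ gives $k_1k_2-k_3=p\,(x+2\mu^2/x)$, and the Routh–Hurwitz criterion proves the stability claim.

For the last claim put $U_\pm=x\pm y$, so that
$$\dot U_\pm=(\pm z-\mu)U_\pm\mp ax+p.$$
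In the region $|U_\pm|\le1$, $z>\mu+a+\sup|p|$, we have $|x|\le1$ and $\dot z\ge3/4$. Solutions can leave only through the faces $U_+=\pm1$, and do so transversally. On a segment joining these faces, the points leaving through each face form disjoint nonempty open sets. Some point therefore never leaves (Ważewski's principle). ∎

By Lemma 1, slow forcing of any amplitude $P>0$ gives laminar phases in the Rikitake system. In each window where $|p|\ge\delta$, all solutions starting in a fixed neighborhood of the stable equilibrium follow it. However, no bounded response can attract all solutions.

For the oscillator, put $X=\sqrt\xi\,x$ and $q=\sqrt\xi\,p/\alpha$. Let a prime on $X$ or $v$ denote the derivative with respect to $\sqrt\alpha\,t$. Equation (3) becomes the Liénard system
$$X'=v-F(X),\qquad v'=q-g(X),\qquad F=m\Big(\frac{X^3}3-X\Big),\qquad g=X-\kappa X^3, \tag{10}$$
with $m=\mu/\sqrt\alpha$ and $\kappa=\beta/(\alpha\xi)$.

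Assume $\kappa<1/3$. Put $X_E=(3\kappa)^{-1/2}>1$, $q_Q=g(1)$ and $q_E=g(X_E)$. In the original units the last two values are
$$p_Q=\frac{\alpha}{\sqrt\xi}\Big(1-\frac\beta{\alpha\xi}\Big),\qquad p_E=\frac{2\alpha}3\sqrt{\frac\alpha{3\beta}}. \tag{11}$$

For $|q|<q_E$ there is a central equilibrium $X_0$ between two saddles $X_\pm=-X_0/2\pm\sqrt{1/\kappa-3X_0^2/4}$. The trace at $X_0$ is $m(1-X_0^2)$ and the determinant is positive. Thus $X_0$ is a source for $|q|<q_Q$ and a sink for $q_Q<|q|<q_E$.

Local stability does not prevent the self-excited oscillation from spilling over a saddle, so a global estimate is needed. Put
$$G(X)=\int_{X_0}^X(g-q)\,dX,\qquad M^2=2G(X_+)=\frac\kappa2(X_+-X_0)^3(X_++X_0).$$
We assume from now on that
$$(X_+-1)^4(X_++2)^2>64+48M/m\qquad\text{for }0\le X_0\le1. \tag{12}$$

The solar fit satisfies this open condition. It has $1/\kappa=10.9456\ldots$ and $48/m<103$. Both $X_+$ and $M$ decrease with $X_0$, the latter because $dG(X_+)/dq=X_0-X_+<0$. It is therefore enough to evaluate endpoints:

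| Range of $X_0$ | $X_+>$ | $M<$ | Left side $>$ | Right side $<$ |
|---|---|---|---|---|
| $[0,\,0.65]$ | 2.93 | 2.34 | 337 | 306 |
| $[0.65,\,0.9]$ | 2.76 | 1.40 | 217 | 209 |
| $[0.9,\,1]$ | 2.69 | 1.05 | 179 | 173 |

**Proposition 4.** *For each $Q<q_E$, the frozen flow of Eq. (10) has a compact asymptotically stable set $\mathcal A\subset\mathbb R^2\times[-Q,Q]$. Its fiber over $q$ contains the central equilibrium, and reduces to it when $|q|\ge q_Q$.*

*Proof.* We first build a trapping region. Put $\ell=2m/3$, so that $F+\ell=\frac m3(X-1)^2(X+2)$. Let $\hat X=X_+-\eta$ and $\hat M^2=2G(\hat X)$. For small $\eta>0$, Eq. (12) and continuity give
$$8\ell\hat M+16\ell^2<(F(\hat X)+\ell)^2\qquad\text{for }0\le X_0\le1+\eta. \tag{13}$$
Let $\mathcal R(q)$ be the union of the two sets
$$X_0\le X\le\hat X,\qquad-\sqrt{\hat M^2-2G}\le v+\ell\le\sqrt{(\hat M+4\ell)^2-2G},$$
$$-\hat X\le X\le X_0,\qquad(v-\ell)^2+2G\le(\hat M+2\ell)^2.$$
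Both meet the line $X=X_0$ in the segment $-\hat M-\ell\le v\le\hat M+3\ell$.

The curved boundaries are level sets of $E_\pm=\frac12(v\pm\ell)^2+G$, and
$$E_\pm'=-(g-q)(F\pm\ell).$$
On the right part, $g-q\ge0$ and $F+\ell\ge0$, so $E_+'\le0$. On the left part, $g-q\le0$ and $F-\ell\le0$, so $E_-'\le0$.

On the edge $X=\hat X$, Eq. (13) gives $v<F(\hat X)$, so $X'<0$. On the edge $X=-\hat X$, if it is present, $G(-\hat X)=G(\hat X)+2q\hat X\ge G(\hat X)$. Hence $(v-\ell)^2\le4\ell\hat M+4\ell^2$ there, and Eq. (13) gives $v>F(-\hat X)$, so $X'>0$.

Thus $\mathcal R(q)$ is forward invariant. The inequalities are strict except at finitely many boundary points, so the flow maps $\mathcal R(q)$ into its interior at every positive time. These regions depend continuously on $q$. Their maximal invariant sets therefore form a compact asymptotically stable set of the frozen flow. By the Poincaré–Bendixson theorem, each fiber is the equilibrium or a disk bounded by a closed orbit.

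Next we exclude closed orbits for $q\ge q_Q$, using Filippov's comparison [15]. Suppose $G(c-h)=G(c+h)$ with $c-h<X_0<c+h$. Then
$$q=c(1-\kappa c^2-\kappa h^2),\qquad F(c+h)-F(c-h)=\tfrac23mh\,(3c^2+h^2-3).$$
If $3c^2+h^2\le3$, then $|c|<1$ and $q\le g(|c|)<q_Q$. So for $q\ge q_Q$, the function $F$ is larger on the right than on the left at equal levels of $G$.

The two halves of a closed orbit would be graphs $G_R(v)$ and $G_L(v)$ over an interval $[v_1,v_2]$. They vanish at its ends and solve $dG/dv=F-v$. Near the ends, compare the inverse functions, which solve $dv/dG=1/(F-v)$. This gives $G_R>G_L$ just above $v_1$ and $G_R<G_L$ just below $v_2$. But $G_R-G_L$ has positive derivative at each interior zero, which is a contradiction.

For larger $q$ we continue $\mathcal A$ along the sink, and for negative $q$ we reflect it. The pieces agree at $q=0$, where every closed orbit around the origin is symmetric: otherwise it and its mirror image would be nested and enclose equal areas. ∎

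For $P<p_E$ we take $Q=\sqrt\xi P/\alpha$. The *well* is any fixed compact neighborhood of $\mathcal A$ inside its basin. By Lemma 1, for small $\epsilon$ there are solutions that stay in it for all times.

## IV. THE INTENSITY CONTROLS SHARP TRANSITIONS

We now let the forcing vary slowly. Put $P_c=p_F$ for the Lorenz system. Put $P_c=p_Q$ for the oscillator, and assume for the moment that $P<p_E$ in that case.

**Theorem 5.** *For any number of planets, both models have the following properties.*

*(a) If $P<P_c$, there is $d_0>0$ such that $D(t)\ge d_0$ for all $t$ and all small $\epsilon$. Hence $\Theta=0$.*

*(b) If $P>P_c$, then*
$$\Theta\ge\operatorname{meas}\{\theta:P|f(\theta)|>P_c\}>0,$$
*where the torus has total measure one.*

*For the classical Lorenz system with one planet, the transition is discontinuous: for every $P>p_F$,*
$$\Theta\ge\frac1\pi\Big(\arccos\frac{p_F}P+\arccos\frac{p_H}P\Big)>0.48. \tag{14}$$

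*Proof.* (a) Adjoin the equation $\dot\theta=\epsilon\omega$. At $\epsilon=0$, the middle Lorenz equilibria, or the central sources of the oscillator, form a compact normally hyperbolic torus. Its unstable dimension is positive.

By Fenichel's theorem [16], such a torus and its local unstable fibers persist, and vary continuously, under $C^1$-small perturbations. For small $\epsilon$ the fibers thus have diameter at least some $d_0>0$. Their points converge to one orbit on the torus in backward time. Differences in $\theta$ are constant in time, so each fiber lies at a single value of $\theta$. If the fibers are taken small, all their points have admissible histories. Hence $D(t)\ge d_0$.

(b) For the Lorenz system, Theorem 2 allows us to apply Lemma 1 to the equilibria over $J=[p_F+\delta,P]$, and to their mirror images. We take $B$ to contain the states allowed by Eq. (7). If $|p(t)|\ge p_F+2\delta$ and $\epsilon$ is small, then $|p|\ge p_F+\delta$ during the preceding time $T$. All admissible solutions are then arbitrarily close to the same equilibrium at time $t$.

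For the oscillator, Lemma 1 puts all admissible solutions arbitrarily close to $\mathcal A$. By Proposition 4, they are close to one point whenever $|p|\ge p_Q+2\delta$. In both cases, equidistribution of $\theta_0+\epsilon\omega t$ and the limit $\delta\to0$ give the bound.

For Eq. (14), apply Lemma 1 again, now to the stable branch over $[p_H+\delta,P]$. Once the solutions have collapsed at $p>p_F$, they follow this branch until $p$ falls to $p_H+\delta$. In each half period the collapse therefore covers the phases from $-\arccos(p_F/P)$ to $\arccos(p_H/P)$, up to errors that vanish in the limit. Finally, $\pi^{-1}\arccos(p_H/p_F)>0.48$. ∎

The Lorenz laminar phases, in which $|\dot Z|\to0$ as $\epsilon\to0$, are interrupted by bursts. Suppose $p$ falls monotonically from above $p_F+\delta$ to below $-p_F-\delta$. With one planet and $P>p_F+\delta$, this happens in every period. Every admissible solution then has $x=x_F$ at some time $t_1$ and $x=0$ at a later time $t_2$. Equation (1) gives
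$$p-\Pi(x)=\dot x+\sigma\,\frac{b\dot y+x\dot w}{b+x^2},$$
so $|p-\Pi(x)|\le C|\dot Z|$ with $C=C(\sigma,b)$. Since $p(t_1)\ge p(t_2)$ and $\Pi(0)-\Pi(x_F)=p_F$, the speed is at least $p_F/(2C)$ at one of these times, however slow the forcing is.

The second transition of the oscillator is of a different kind.

**Theorem 6.** *Let $|p(0)|<p_E$, and fix an initial state of Eq. (3) in the basin of the corresponding fiber of $\mathcal A$.*

*(a) If $P<p_E$, the solution is bounded on $t\ge0$ for all small $\epsilon$.*

*(b) If $P>p_E$ and $|p|$ crosses $p_E$ when it first reaches that value, then for all small $\epsilon$*
$$x(t)\sim C\exp\Big(\frac{\beta t}{\mu\xi}\Big)\quad\text{as }t\to\infty,\qquad C\neq0. \tag{15}$$

The crossing condition excludes at most countably many $P$, because $s\mapsto f(\theta_0+\omega s)$ is analytic and nonconstant.

*Proof.* Part (a) follows from Lemma 1 and Proposition 4.

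For (b), assume by symmetry that the first crossing is at $q=q_E$. Since $F'(X_E)>0=g'(X_E)$, we can choose $X_a\in(1,X_E)$ such that $\lambda=F'(X_a)/2$ satisfies $\lambda^2>g'(X_a)$. Consider the wedge
$$\mathcal K=\{X\ge X_a,\ L\ge0\},\qquad L=X'+\lambda(X-X_a).$$
On its side $L=0$, the monotonicity of $F'$ and the concavity of $g$ give
$$L'=\lambda\,(F'(X)-\lambda)(X-X_a)+q-g(X)\ge(\lambda^2-g'(X_a))(X-X_a)+q-g(X_a).$$
Thus $\mathcal K$ is forward invariant while $q>g(X_a)$.

Choose values $s_1<s_2$ of the slow time $\epsilon t$, on either side of the crossing, with $q>g(X_a)$ between them and $q(s_2)>q_E$. At $s_1$, Lemma 1 puts the solution near the sink, which is interior to $\mathcal K$.

Fix $X_1>X_E$ so large that $q-g(X)\ge1$ for all $X\ge X_1$ and all times. Suppose $X<X_1$ until $s_2$. In that part of $\mathcal K$, $v$ is bounded below and $F$ is bounded. Just before $s_2$ there is an interval of length proportional to $1/\epsilon$ on which $v'\ge q-q_E\ge\delta$, for some fixed $\delta>0$. After a bounded time in it, $X'=v-F\ge1$, which is incompatible with $X<X_1$. So $X$ reaches $X_1$, and first does so with $X'\ge0$.

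From then on $X'\ge0$, because $X''>0$ whenever $X'=0$. The ratio $W=X'/X\ge0$ obeys
$$W'=-mX^2(W-\kappa/m)-W^2+mW-1+q/X.$$
Hence $W$ is bounded, and there is no blow-up in finite time. Since $v'\ge1$, we must have $X\to\infty$.

Now $Y=X^2(W-\kappa/m)$ satisfies $Y'=X^2(-mY+O(1))+2WY$, so $Y$ is bounded. Thus $W=\kappa/m+O(X^{-2})$. It follows that $X$ grows exponentially and that the error term is integrable. Returning to the original time gives Eq. (15). ∎

Escape has a definite signature in the correlation. By Eq. (15), the sampled increments $\Delta x^{(2)}$ are asymptotically geometric, so the ratio of their $\ell^1$ and $\ell^2$ norms stays bounded. Suppose the increments $\Delta p$ of $|p|$ have nonzero mean square. Over a record of length $T$, at any fixed delay,
$$|\rho|\le\frac{\|\Delta p\|_\infty}{\|\Delta p\|_2}\,\frac{\|\Delta x^{(2)}\|_1}{\|\Delta x^{(2)}\|_2}=O(T^{-1/2}). \tag{16}$$

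## V. LOCKING OF THE LORENZ DYNAMO AT FINITE FREQUENCIES

Theorem 5 concerns slow forcing and part of the time. We now drop both restrictions. The next result makes rigorous, for the forcing (4), the mechanism described in Ref. [8]. The difficulty is that $p$ keeps returning to zero, where the frozen system may be chaotic.

**Theorem 7.** *Fix $\sigma,b,r$, the weights $c_i$, and $\Omega>0$. There is $P_*$ such that the following holds for all $P\ge P_*$ and all rationally independent frequencies with $|\epsilon\omega_i|\le\Omega$. Equation (1) has exactly one solution that is bounded in the past. It is quasi-periodic and attracts every solution exponentially. In particular $D\equiv0$ and $\Theta=1$.*

*Proof.* Let $Z_*$ satisfy Eq. (7), and write $S=y_*^2+w_*^2$. Take $\gamma=1$ in Eq. (9), and use
$$|d_1(w_*d_2-y_*d_3)|\le\tfrac14d_1^2+S\,(d_2^2+d_3^2).$$
This gives
$$\tfrac12\dot V\le(S-k)V,\qquad k=\min(\sigma/4,\,1/2,\,b). \tag{17}$$
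It remains to show that $S$ is small on average.

Put $K=P^{3/4}$, $\phi=u/(u^2+K^2)$ and $H=S/2-br\phi y_*$. From Eqs. (1) and (6),
$$\dot H=-y_*^2-bw_*^2+br(1-\phi x_*)w_*+br(\phi-\dot\phi)y_*.$$
Young's inequality yields
$$\min(1,b)\,S\le-2\dot H+br^2(1-\phi x_*)^2+b^2r^2(\phi-\dot\phi)^2.$$

The function $u$ is a sum of harmonics with amplitudes $Pc_i/\sqrt{\sigma^2+\epsilon^2\omega_i^2}$, so $|\dot u|\le P$. Therefore $|\phi|\le P^{-3/4}$ and $|\dot\phi|\le P/K^2=P^{-1/2}$. Also
$$1-\phi x_*=\psi-\phi\,(x_*-u),\qquad\psi=\frac{K^2}{K^2+u^2}.$$
By Eq. (7), for $P\ge1$,
$$S\le-C_1\dot H+C_2(\psi^2+P^{-1}), \tag{18}$$
where $H$ is bounded and $C_1,C_2$ depend only on $\sigma,b,r$.

For any $c$, the set $\{\theta_1:|\cos\theta_1-c|\le\delta\}$ has measure $O(\sqrt\delta)$. The first harmonic of $u$ has amplitude at least $Pc_1/\sqrt{\sigma^2+\Omega^2}$. Integrating first over $\theta_1$ shows that $|u|\le P^{7/8}$ on a subset of the torus of measure $O(P^{-1/16})$. Elsewhere $\psi^2\le P^{-1/2}$. The torus average of $\psi^2$ is thus $O(P^{-1/16})$, uniformly in the allowed frequencies.

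Time averages converge to this average uniformly in the starting time. For large $P$, Eq. (18) therefore gives
$$\int_{t_0}^tS\,dt\le\frac k2(t-t_0)+C\qquad\text{for all }t_0\le t.$$
By Eq. (17), $V(t)\le e^{2C}e^{-k(t-t_0)}V(t_0)$. This proves global attraction. Letting $t_0\to-\infty$ proves uniqueness.

Finally, a limit of solutions obeying Eq. (7) also obeys it. By uniqueness, $Z_*(0)$ is then a continuous function of $\theta_0$. Hence $Z_*(t)$ is a continuous function of $\theta_0+\epsilon\omega t$. ∎

Because $|x-u|\le R$, the correlation $\rho$ at fixed frequencies approaches that of the linear response $u$, with error $O(1/P)$. Here we assume that the sampled increments of $|p|$ and $|u^{(1)}|$ have nonzero mean square.

Locking cannot occur at small amplitude, whatever the shape of the signal.

**Theorem 8.** *For the classical Lorenz parameters and any continuous forcing with $|p|\le65$, we have $D(t)\ge12$ at all times.*

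*Proof.* Put $U_+=y+1.2x$ and $U_-=y-2.1x$. Then
$$\dot U_+=11U_++(w-25.2)x+1.2p,\qquad\dot U_-=-22U_-+(w-25.2)x-2.1p,$$
$$x=\frac{U_+-U_-}{3.3},\qquad xy=\frac{7U_+^2-3U_+U_--4U_-^2}{36.3}.$$
Consider the box $|U_\pm|\le10$, $20\le w\le32.5$. In it, $-12<xy<21$, so the flow enters through both $w$ faces.

On $U_+=10$ we have $0\le x\le20/3.3$, and so
$$\dot U_+\ge110-31.6-78>0.$$
On $U_-=10$ we have $-20/3.3\le x\le0$, and so
$$\dot U_-\le-220+31.6+136.5<0.$$
The opposite faces are symmetric. Solutions thus leave only through $U_+=\pm10$, and do so transversally.

At a time $t_0<t$, take a segment joining these two faces. Follow each of its points until it exits or until time $t$, whichever comes first. By transversality, the final time and the final value of $U_+$ vary continuously along the segment. This pair moves from $(t_0,-10)$ to $(t_0,10)$ along three sides of the rectangle $[t_0,t]\times[-10,10]$. It therefore passes through both corners $(t,\pm10)$.

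Let $t_0\to-\infty$ and take convergent subsequences. We obtain two solutions that lie in the box up to time $t$, with $U_+(t)=\pm10$. Their distance at time $t$ is at least $20/\sqrt{2.44}>12$. ∎

The simulations of Ref. [1] have $\chi\le\pi/2$, with amplitudes randomized by at most 20%. This gives $P\le63.3$, so Theorem 8 covers all of their Lorenz runs, at their actual frequencies.

## VI. DISCUSSION AND CONCLUSIONS

The intensity of planetary forcing controls sharp transitions in low-order dynamos, but their nature depends on the model.

In the Lorenz system, slow forcing produces stable laminar states above $\chi\approx0.376$. It begins to erase the whole past at $\chi\approx6.35$, and sufficiently strong forcing erases it permanently. Throughout the range studied in Ref. [1], the forcing never determines the state. This is consistent with the smooth crossover reported there.

In the Rikitake system, the threshold for laminar phases is zero. The change seen near $\chi=\pi/48$ is therefore not a frequency-independent threshold for their existence.

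In the Duffing–Van der Pol oscillator, the cycle is intermittently quenched above $\chi\approx0.849$, and the solution escapes above $\chi\approx1.190$. The latter value is within 1% of $3\pi/8\approx1.178$. Moreover, Eq. (16) shows that an escaping run has vanishing correlation, and Ref. [1] reports nearly uncorrelated runs beyond its critical point. This suggests that its disordered phase contains unbounded solutions. The identification is an interpretation and not a theorem, since those runs use finite frequencies and start at peak forcing. It can be tested by looking for the growth rate $\beta/(\mu\xi)\approx0.069$ in the time series.

Several questions remain open. The values in Table I are exact in the slow limit, and we have not estimated their finite-frequency corrections. We have located the transitions of $\Theta$, and determined $\rho$ only under strong Lorenz forcing and after escape. For $p_H<P<p_F$, we have not shown that typical Lorenz solutions are captured by the laminar states. The locking amplitude $P_*$ is not optimized, and the second Rikitake transition is not explained.
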